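# Average Patterns of Noisy Spatiotemporal Chaos: A Proof of the Boundary Effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that the time-averaged pattern of the Kuramoto-Sivashinsky equation in a box of length $L$ is concentrated at the walls, and that its root mean square amplitude falls as $L^{-1/2}$. We prove both statements, up to powers of $\ln L$, for the one-dimensional equation with rigid or stress-free walls and an arbitrarily weak random force. The average is unique and symmetric. Its oscillations die out in the central region as a consequence of Galilean invariance. At the walls a pattern survives even when the noise is as small as $1/L$. Without noise the law is false for some initial conditions.

---

A long exposure of a chaotic pattern need not be featureless. Regular averages have been recorded in Faraday waves, rotating convection and electroconvection [1], and they fade away from the sidewalls. In the Kuramoto-Sivashinsky (KS) equation a structured mean near rigid walls was seen numerically in Ref. [2]. Eguíluz, Alstrøm, Hernández-García and Piro [3] simulated both rigid and stress-free walls. They found that the average regains the symmetry of the box and that its oscillations are concentrated at the walls. For stress-free walls and $59<L<107$ they measured an amplitude $A_{rms}\sim L^{-1/2}$. They attributed the exponent to wall layers whose contribution does not grow with $L$.

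To our knowledge, neither the strength of these layers nor the confinement of the pattern to them has been proved. Rigorous work on large systems bounds the size of the solution [4]. Recent results give an $L^2$ norm of order at most $L^{5/6}$ in a periodic domain [5], and polylogarithmic growth in time on the line [6]. With noise, the stationary state is known to be unique at fixed $L$ [7]. None of these results describes how the mean depends on position. Here we prove the confinement and the $L^{-1/2}$ law for the randomly forced equation. The confinement argument is in the spirit of Mermin and Wagner [8]: far from a wall, a barely detectable change in the noise displaces the whole chaotic pattern.

The KS equation for a height $h$ is $h_t=-h_{xx}-h_{xxxx}+h_x^2$. We study its slope $u=h_x$ on $[0,L]$, with an added random force,

$$u_t=\mathcal Lu+(u^2)_x+\sigma\chi(x)\eta(x,t),\qquad \mathcal L=-\partial_x^2-\partial_x^4 .\tag{1}$$

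The growth rate $k^2-k^4$ of $\mathcal L$ has its maximum $1/4$ at $k_0=1/\sqrt2$, and we write $\lambda_0=2\pi/k_0$. At $x=0$ and $x=L$ we impose

$$u=u_x=0\ \ \text{(rigid)}\qquad\text{or}\qquad u=u_{xx}=0\ \ \text{(stress-free)}.\tag{2}$$

The noise is $\eta=|\partial_x|^\alpha\kappa*\xi$, with $0\le\alpha<1$. Here $\xi$ is space-time white noise on the line, and $\kappa(x)\ge0$ is smooth, even, supported in $[-1,1]$ and of integral one. The basic case $\alpha=0$ is a force with short-range correlations. The factor $\chi(x)=\chi_0(x)\chi_0(L-x)$ makes the force compatible with the walls: $\chi_0$ is smooth, zero for $x\le0$, positive for $x>0$, and one for $x\ge1$. The problem is statistically invariant under the reflection $u(x)\to-u(L-x)$.

The front $\varphi$ is the primitive of $u$ with zero spatial mean, and a bar denotes the infinite-time average. The average front may carry a broad background, which Ref. [3] removes by taking two derivatives. We therefore set

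$$A=\bar\varphi_{xx}=\bar u_x,\qquad A_{rms}^2=\frac1L\int_0^LA^2dx .$$

Let $d=\min(x,L-x)$. The letters $C,c$ denote positive constants independent of $L$ and $\sigma$, and $\Lambda$ denotes any quantity of the form $C(\ln L)^C$. They may change from line to line.

Our result is the following. *For either boundary condition, all sufficiently large $L$, and all $1/L\le\sigma\le1$:*

*(i) For every initial condition in $L^2$, the average $\bar u$ exists with probability one. It is nonrandom and independent of the initial condition, and $\bar\varphi(L-x)=\bar\varphi(x)$.*

*(ii) For every $n\ge1$, with $\Lambda$ depending on $n$,*

$$|\partial_x^n\bar u(x)|\le\frac{\Lambda}{(1+\sigma d^{\,1-\alpha})^{n}}\qquad(d\ge1).\tag{3}$$

*For $n\le3$ this holds up to the walls.*

*(iii) There is a pattern at the wall:*

$$\int_0^{\ln^5L}A^2\,dx\ge\frac1\Lambda .\tag{4}$$

*(iv) If $\alpha\le1/2$, then*

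$$\Lambda^{-1}L^{-1/2}\le A_{rms}\le\Lambda\,\sigma^{-1/(2-2\alpha)}L^{-1/2}.\tag{5}$$

*Equation (5) also holds if $A$ is defined as $\bar\varphi$ minus its running mean over a length $\lambda_0$, with $\bar\varphi$ reflected at the walls.*

Thus for $\alpha\le1/2$ we have $\ln A_{rms}/\ln L\to-1/2$ at every fixed noise strength, and also for vanishing noise $\sigma=L^{-o(1)}$.

We use three tools. The first is a bound on the instantaneous field. Let $a$ be the stationary solution on the line of

$$a_t=-(|\partial_x|+1/L)a+\sigma\eta ,$$

and let $\tilde a$ be its Hilbert transform, so that $\tilde a_x=|\partial_x|a$. Both fields are Gaussian, with spectrum $\sigma^2|k|^{2\alpha}|\hat\kappa|^2/[2(|k|+1/L)]$. They and their $x$ derivatives have variance at most $C\ln L$, and mean square increments at most $C(|\Delta x|+|\Delta t|)$.

Let $N(t)$ be one plus the largest modulus on $[0,L]\times[t-L,t]$ of $a$, $\tilde a$ and their $x$ derivatives up to order $n+5$. Dudley's bound and Gaussian concentration [9], applied on each unit square, give

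$$\mathbb P(N>y\ln L)\le CL^{2-cy^2}\qquad(y\ge C).$$

With $z=\chi a$, the field $v=u-z$ satisfies (2) and

$$v_t=\mathcal Lv+(v^2+2zv+g)_x,\qquad g=z^2-z_x-z_{xxx}+\chi\tilde a+\int_0^x\Big(\frac{\chi a}L-\chi'\tilde a\Big).\tag{6}$$

Here $|z|\le CN$ and $|g|\le CN^2$, and likewise for their $x$ derivatives. The term $(v^2)_x$ drops out of the $L^2$ energy balance. As usual, this gives a unique global solution, continuous in the initial data and classical for $t>0$. We prove at the end of the paper that, whatever the initial condition,

$$\|u(t)\|_{C^3[0,L]}+\|u(t)\|_{C^{n+1}[1,L-1]}\le C\,[N(t)+\ln L]^C\qquad(t\ge L).\tag{7}$$

In a stationary state each moment of these norms is therefore at most $\Lambda$. Also, for every $M$ there is a number $K\ge\ln L$ of the form $\Lambda$ such that

$$\mathbb P\Big(\sup_{0\le t\le L}\|u(t)\|_{C^3}>K\Big)\le L^{-M}.\tag{8}$$

The second tool measures the cost of a deterministic push. Suppose that $|F(x,t)|\le F_0$, that $F$ is supported in a rectangle of length $R$ and duration $\tau$, and that $\int F\,dx=0$. The last condition can always be arranged by placing a copy of opposite sign alongside. Adding $s\,\kappa*F$ to $\eta$ shifts $\xi$ by $sm$, where $m=|\partial_x|^{-\alpha}F$. Interpolating between the $L^2$ norms of $F$ and of its primitive in $x$ gives

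$$\mu^2:=\iint m^2\,dx\,dt\le F_0^2R^{1+2\alpha}\tau .\tag{9}$$

By the Cameron-Martin theorem [10], the shift is equivalent to weighting expectations with

$$\mathcal M_s=\exp(s\mu Z-s^2\mu^2/2),$$

where $Z=\mu^{-1}\iint m\xi$ is a standard Gaussian variable. If $\mu\le1$ and $|s|\le1$, direct differentiation gives

$$\mathbb E\,|\partial_s^n\mathcal M_s|^2\le C\mu^{2n}\qquad(n\ge0).\tag{10}$$

The third tool limits the spreading of perturbations. For $r\ge1$ let $\rho=\operatorname{sech}[(x-x_0)/r]$, so that $|\rho'|\le\rho/r$ and $|\rho''|\le\rho/r^2$. Write $\|w\|_\rho^2=\int\rho w^2$ and $Y_j=\|\partial_x^jw\|_\rho^2$. If $w$ obeys (2) at the ends of its interval, integration by parts and Young's inequality give, for $0<\epsilon<1$,

$$Y_1\le(Y_0Y_2)^{1/2}+\frac{Y_0}{r^2},\qquad -\int\rho\,ww_{xxxx}\le-(1-\epsilon)Y_2+\frac{CY_0}{\epsilon^3r^4}.\tag{11}$$

Taking $\epsilon=1/(2r)$ yields $\int\rho\,w\mathcal Lw\le(1/4+C/r)Y_0$.

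Now suppose that $D_t=\mathcal LD+(bD)_x+j$ for $|x-x_0|\le R$, and that $B\ge1$ bounds both $|b|$ and $\|D\|_{C^3}$. Let $\beta$ be a smooth cutoff, equal to one for $|x-x_0|\le R-1$ and zero near the ends. Then $\beta D$ solves the same equation with source $\beta j$, apart from terms of size $CB^2$ on the two end intervals. Hence

$$\frac d{dt}\|\beta D\|_\rho\le\Big(\frac14+\frac Cr+C\|b\|_{C^1}\Big)\|\beta D\|_\rho+\|j\|_\rho+CB^2e^{-R/(2r)}.\tag{12}$$

We begin with the existence and symmetry of the average, using the standard method of asymptotic coupling [11]. By (7) and the Krylov-Bogoliubov theorem [10] there is an ergodic invariant measure $\nu$. Let $u$ be any solution, and let $\mathcal K$ be the operator $\xi\mapsto\sigma\chi\eta$. Start a second field $\tilde u$ from $\nu$, and drive it with the same noise plus the feedback $-\Gamma\mathcal K\mathcal K^*D$, where $D=\tilde u-u$. Then

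$$\frac d{dt}\|D\|_2^2\le(1+2\|u_x\|_\infty)\|D\|_2^2-\big(\|D_{xx}\|_2^2+2\Gamma\|\mathcal K^*D\|_2^2\big).$$

The operator $\mathcal K^*$ is injective, because $\chi>0$ inside the box and $\hat\kappa$ has only isolated zeros. Since $H^2$ embeds compactly in $L^2$, the last bracket exceeds any prescribed multiple of $\|D\|_2^2$ when $\Gamma$ is large. By (7) and the ergodicity of $N(t)$, the long-time mean of $\|u_x\|_\infty$ is bounded by a nonrandom number. So for large $\Gamma$, $D$ decays exponentially with probability one.

The feedback is then an adapted shift of $\xi$ that is almost surely square integrable. Apply Girsanov's theorem [10], stopping the shift when its norm reaches an arbitrarily large value. It follows that the law of $\tilde u$ is absolutely continuous with respect to that of the stationary solution. Birkhoff's theorem thus applies to $\tilde u$, and the time averages of Lipschitz functions of $u$ converge to their means under $\nu$. In particular $\nu$ is unique, and hence reflection invariant. This proves (i). From now on $u$ is the stationary solution, and bars are expectations.

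Consider next the central region. Fix a point $x_0$ at distance $d$ from the nearest wall. Choose $K$ in (8) for $M=4(n^2+n)$, and suppose that $d\ge K^2$. Set

$$\tau=c\,d/K,\qquad\theta(t)=3(t/\tau)^2-2(t/\tau)^3 ,$$

with $c$ small. For $|s|\le1$ and $0\le t\le\tau$, view the solution from an accelerated frame:

$$u^s(x,t)=u\big(x+s\theta(t),t\big)+\tfrac12s\dot\theta(t).\tag{13}$$

Such time-dependent Galilean transformations are familiar in turbulence theory [12]. The field $u^s$ starts from $u(x,0)$ and ends at the translate $u(x+s,\tau)$. For $|x-x_0|\le d/2$ it solves (1) with $\eta$ replaced by

$$\eta^s+\frac{s\ddot\theta}{2\sigma},\qquad\eta^s(x,t)=\eta\big(x+s\theta(t),t\big).$$

Since $\eta$ is homogeneous in space and white in time, $\eta^s$ has the same law as $\eta$.

The field $u^s$ violates the boundary conditions, so we compare it with one that obeys them. Take $F=\ddot\theta/(2\sigma)$ on $|x-x_0|\le d$, completed by a copy of opposite sign. Let $\tilde u$ solve (1) and (2) with initial value $u(x,0)$ and noise $\eta^s+s\,\kappa*F$. By (9), the cost of the push is

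$$\mu^2\le\frac{C\,d^{1+2\alpha}}{\sigma^2\tau^3}\le\frac{CK^3}{\sigma^2d^{\,2-2\alpha}}.\tag{14}$$

It decreases with the distance from the wall, and this is the origin of the confinement. If $\mu>1$, or if $d<K^2$, then $\sigma d^{1-\alpha}\le\Lambda$ and (3) already follows from (7). We may therefore assume $\mu\le1$.

On $|x-x_0|\le d/2$ the fields $\tilde u$ and $u^s$ have the same force and the same initial value. Their difference $D$ obeys (12) with $b=\tilde u+u^s$, $j=0$, $r=1$ and $R=d/2$. By (8) and (10), both $u$ and $\tilde u$ stay below $K$ in $C^3$, except with probability $CL^{-M/2}$. When they do,

$$\|\beta D(\tau)\|_\rho\le CK^2e^{CK\tau-d/4}\le CK^2e^{-d/8}.$$

Since $|D_x|\le2K$ and $d\ge\ln^2L$, this implies $|D(x_0,\tau)|\le CL^{-M}$. On the exceptional event we use the Cauchy-Schwarz inequality and the bound $\mathbb E\,D(x_0,\tau)^2\le\Lambda$, which follows from (7) and (10). We obtain

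$$\bar u(x_0+s)=\mathbb E\big[u(x_0,\tau)\,\mathcal M_s\big]+O(\Lambda L^{-M/4})\qquad(|s|\le1).\tag{15}$$

The expectation depends on $s$ only through $\mathcal M_s$, so by (10) its $n$th derivative is at most $\Lambda\mu^n$. Take the $n$th difference quotient of (15) with step $L^{-n}$. The error term contributes $\Lambda L^{n^2-M/4}=\Lambda L^{-n}$. By (7), the quotient on the left differs from $\partial_x^n\bar u(x_0)$ by at most $\Lambda L^{-n}$. Therefore

$$|\partial_x^n\bar u(x_0)|\le\Lambda(\mu^n+L^{-n}),$$

and (14) gives (ii).

We turn to the boundary region. Averaging (1), integrating once, and using $u(0,t)=0$ gives the exact relation

$$\overline{u^2}(x)=(A+A_{xx})(x)-(A+A_{xx})(0).\tag{16}$$

Fluctuations close to a wall thus force a nonzero average pattern. We show that the linear instability sustains these fluctuations.

Let $J=[1,\ln^5L]$, and now take $\tau=\ln^2L$. Let $F=L^{-1}\cos k_0x$ within distance one of $J$ for $0\le t\le\tau$, completed as before. Let $\tilde u$ start from $u(x,0)$ with noise $\eta+\kappa*F$. By (9) we have $\mu\le\Lambda/L$. The total variation distance between the laws of $u$ and $\tilde u$ therefore tends to zero as $L\to\infty$.

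On $J$ the extra force is $\gamma\cos k_0x$, where $\gamma=\sigma\hat\kappa(k_0)/L$. Since $\hat\kappa(k_0)\ge\cos k_0>0$, we have $\gamma\ge cL^{-2}$. The linear response to this force is

$$D_0=4\gamma(e^{t/4}-1)\cos k_0x .$$

The remainder $D=\tilde u-u-D_0$ obeys (12) on $J$, with $b=u+\tilde u$ and $j=(bD_0)_x$. We center $\rho$ at the midpoint of $J$ and take $r=\tau$.

Suppose that $u$ and $\tilde u$ stay below $K$ in $C^3$, and that $\int_0^\tau\|b\|_{C^1(J)}dt\le\epsilon\le1$. We may take $B=CKe^{\tau/4}$. The last term of (12) is then negligible, since $R/r\ge c\ln^3L\gg\tau$. Gronwall's inequality gives

$$\|\beta D(\tau)\|_\rho\le C\epsilon\,\gamma e^{\tau/4}\tau^{1/2}+1,\qquad\text{whereas}\qquad\|\beta D_0(\tau)\|_\rho\ge c\,\gamma e^{\tau/4}\tau^{1/2}.$$

The factor $\gamma e^{\tau/4}$ grows faster than any power of $L$. For a small fixed $\epsilon$ and large $L$, these bounds contradict $|\tilde u-u|\le2K$.

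Hence $\int_0^\tau\|b\|_{C^1(J)}dt>\epsilon$ with probability tending to one. Since the two laws are close, $\int_0^\tau\|u\|_{C^1(J)}dt>\epsilon/2$ with probability at least $1/3$. Stationarity then gives $\mathbb E\|u\|_{C^1(J)}\ge1/\Lambda$.

On any interval of length at least one we have the interpolation inequality

$$\|f\|_{C^2}\le C\|f\|_2^{2/7}\|f\|_{C^3}^{5/7}.\tag{17}$$

Together with Hölder's inequality and (7), it yields $\int_J\overline{u^2}\,dx\ge1/\Lambda$. By (16), the $C^2$ norm of $A$ on $[0,\ln^5L]$ is at least $1/\Lambda$. By (7) and the derivative of (16), $\|A\|_{C^3}\le\Lambda$. Applying (17) to $A$ proves (iii).

The amplitude law now follows. The lower bound in (5) comes from (4). For $\alpha\le1/2$, squaring and integrating (3) with $n=1$ gives $\int_0^LA^2dx\le\Lambda\sigma^{-1/(1-\alpha)}$, which is the upper bound.

For the second definition of the amplitude, note that subtracting the running mean multiplies the cosine mode $k$ of $\bar\varphi$ by

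$$1-\frac{\sin(k\lambda_0/2)}{k\lambda_0/2},$$

which lies between two constant multiples of $k^2/(1+k^2)$. The $L^2$ norm of the result is thus comparable to $\|\bar\varphi_{xx}\|_{H^{-2}}$, which is at most $\|\bar\varphi_{xx}\|_2$. By (4) and (7), $|\bar\varphi_{xx}|\ge1/\Lambda$ on some interval of length $1/\Lambda$. Testing against a smooth bump on that interval gives $\|\bar\varphi_{xx}\|_{H^{-2}}\ge1/\Lambda$. This proves (iv).

The noise cannot simply be dropped from these statements. For $\sigma=0$, odd periodic steady states $u=\epsilon\sin kx+O(\epsilon^2)$ bifurcate from the simple zero eigenvalue at $k=1$ and exist for $k$ slightly below one. They are the cellular solutions studied in Ref. [13]. Fix a closed interval of such $k$. For every large $L$ it contains an odd multiple of $\pi/L$. The corresponding state satisfies the stress-free conditions, breaks the reflection symmetry, and has $A_{rms}\ge c$. At the other extreme, $u=0$ has no pattern at all.

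It remains to prove (7). We follow the three steps used by Li, Ke, Qiu and Zhang [6] for the unforced equation on the line: a comparison with the Hopf-Lax formula, a dyadic estimate in the manner of Khanin, Khmelev and Sobolevskii [14], and a local energy bound. The use of the energy balance to select the Hopf-Lax solution goes back to Refs. [4,15]. Here the walls and the force must be included, and the bound must not depend on the initial data.

We claim the following. *For each $C_1\ge1$ there is a number $T$ with this property. Let $\ell\ge3T$, and let $w$ solve*

$$w_t=-w_{xxxx}+(w^2+f)_x\quad\text{on }[0,\ell]\times[0,5\ell T],\tag{18}$$

*with boundary conditions (2). Suppose that*

$$|w|\le1,\qquad|w_x|,\ |w_{xx}|,\ |w_{xxx}|\le C_1,\qquad|f|\le\delta:=T^{-2}\ln^{-4}\ell .$$

*Then $|w|\le1/2$ at the final time.*

To deduce (7), let $U\ge U_*=C(N^3+\ln^6L)$, and suppose that $|v|\le U$ during a time interval of length $6TL/U$. The function $w=U^{-1}v(U^{-1/3}x,U^{-4/3}t)$ solves (18) for a time $6\ell T$, with

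$$\ell=LU^{1/3},\qquad f=-U^{-2/3}w_x+2U^{-1}zw+U^{-2}g .$$

We can read this as a linear equation for $w$ with bounded lower-order coefficients and a bounded source. The local parabolic estimates [16] bound $w_t$ and $w_{xxxx}$ in $L^p$ on unit squares, up to the walls, for every finite $p$. Taking $p>5$ bounds the first three $x$ derivatives by an absolute constant $C_1$ after one time unit. Away from the walls, differentiating the equation bounds the higher derivatives as well. Hence $|f|\le CU^{-2/3}\le\delta$ if the constant in $U_*$ is large, and the claim gives $|v|\le U/2$ at the end of the interval.

Now suppose that $\|v(t_0)\|_\infty=U_0>U_*$ for some $t_0\in[t-L/2,t]$. Taking $U=3U_0/2$ shows that $\|v\|_\infty$ exceeded $3U_0/2$ at most $4TL/U_0$ time units earlier. Repeating this produces unbounded values within a total time $12TL/U_*\le L/4$, which is impossible. So $|v|\le U_*$ on $[t-L/2,t]$, and the derivative bounds with $U=U_*$ give (7).

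We now prove the claim, with constants that depend only on $C_1$. Define $H$ by $H_x=w$ and $H_t=w^2-w_{xxx}+f$, and let

$$S_tH(x)=\max_{0\le y\le\ell}\Big[H(y)-\frac{(x-y)^2}{4t}\Big].$$

The first step is to show that, for $1\le t\le\ell^2-1$,

$$|H(\cdot,t_0+t)-S_tH(\cdot,t_0)|\le E(t):=C\big[\ln(1+t)+\delta^{1/2}t\big].\tag{19}$$

We take $t_0=0$, fix a point $x_0$, and use $s\in[0,t]$ as the running time.

For the lower bound on $H(x_0,t)$, let $X(s)$ move at constant speed from the maximizer in $S_tH(x_0)$ to $x_0$. Since $|w|\le1$, we have $|\dot X|\le\min(4,\ell/t)$. The paths

$$X_y=X+\Delta\,(y-X/\ell),\qquad\Delta(s)=[1+\min(s,t-s)]^{1/2},\qquad0<y<1,$$

stay in the box, and their ends are within distance one of the ends of $X$. Expanding the square gives $\int_0^t\dot X_y^2\,ds\le t\dot X^2+C\ln(1+t)$. Along each path,

$$\frac d{ds}H(X_y,s)\ge-\tfrac14\dot X_y^2-w_{xxx}-\delta .$$

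Average over $y$ with a smooth density compactly supported in $(0,1)$. After three integrations by parts, $w_{xxx}$ contributes $O(\Delta^{-3})$, whose time integral is bounded. Integration in $s$ gives the lower bound in (19).

For the upper bound, let $0<\lambda\le1$ and put

$$\tau=t+1-s,\qquad p=\frac{x-x_0}{2\tau},\qquad\psi=H-\frac{(x-x_0)^2}{4\tau},\qquad q=\psi_x=w-p,$$

$$G=e^{\lambda\psi},\qquad\omega=\frac1\tau+\delta^{1/2},\qquad\Phi=\int G\Big(\frac{q^2}2+\omega\Big)+\frac1\lambda[pG].$$

In this calculation $[\,\cdot\,]$ is the value at $\ell$ minus the value at $0$. Both $[pG]$ and $W=[p^3G]$ are nonnegative. We have $\psi_s=q^2+2pq-q_{xxx}+f$. At the walls $q=-p$, so the wall terms containing $\psi_s$ cancel when we differentiate $\Phi$ and integrate by parts. This leaves

$$\dot\Phi=-\int GB\psi_s+\frac{[pG]}{\lambda\tau}+\frac1{\tau^2}\int G,\qquad B=q_x+\frac\lambda2q^2-\lambda\omega .\tag{20}$$

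The last two terms, and the contribution of $f$, are at most $C\omega\Phi$.

Write $I=\int Gq^4$ and $Q=\int Gq_{xx}^2$. Integration by parts gives

$$-\int GB(q^2+2pq)=-\frac23W-\frac\lambda6I+O(\omega\Phi),\tag{21}$$

$$\int GBq_{xxx}=[GBq_{xx}]-Q-\int G\Big(2\lambda qq_x+\frac{\lambda^2}2q^3-\lambda^2\omega q\Big)q_{xx}.\tag{22}$$

Since $q_x$ and $q_{xx}$ are bounded, we have $|q^3q_{xx}|\le q^4+Cq_{xx}^2$ and

$$3\int Gq^2q_x^2=[Gq^3q_x]-\int Gq^3q_{xx}-\lambda\int Gq^4q_x\le C(W+I+Q).$$

The last integral in (22) therefore has modulus at most $Q/4+C\lambda^2(W+I+Q)+C\omega\Phi$.

The wall term in (22) vanishes in the stress-free case. At a rigid wall $|B|\le2\omega+\lambda p^2$, and

$$G|q_{xx}|^3\le CQ,\qquad G\le\frac1\ell\int G+\int G|q|\le2\omega^{-1/2}\Phi .\tag{23}$$

The first bound holds because $|q_{xx}|$ stays above half its wall value over a distance $|q_{xx}|/(2C_1)\le1/2$, along which $\psi$ drops by less than one. The second uses $\omega\ge\ell^{-2}$. Young's inequality now gives

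$$\big|[GBq_{xx}]\big|\le\lambda W+C\lambda Q+C\lambda^{-1/2}\omega\Phi .$$

For a small fixed $\lambda$, the negative terms in (21) and (22) absorb all the multiples of $W$, $I$ and $Q$. Thus $\dot\Phi\le C\omega\Phi$.

At the final time $\Phi(t)\ge ce^{\lambda H(x_0,t)}$. Initially $\psi\le S_{t+1}H(x_0)$ everywhere, and $\psi\le H(x_0)-|x-x_0|$ for $|x-x_0|\ge8(t+1)$. Hence $\Phi(0)\le C(1+t)e^{\lambda S_{t+1}H(x_0)}$. Since $S_{t+1}H\le S_tH+1$, taking logarithms completes the proof of (19).

The second step shows that $H$ becomes flat on large scales. Say that a profile has type $(V,E)$ if $|H(x)-H(y)|\le V|x-y|+E$ for all $x,y$. Suppose that a maximizer in $S_tH(x)$ lies at a distance $d>2Vt$ from $x$. Comparing it with the point at distance $2Vt$ on the same side gives $(d-2Vt)^2\le4tE$. The slope of $S_tH$ is bounded by the largest value of $d/(2t)$, and so by $V+\sqrt{E/t}$. By (19), evolution for a time $t$ therefore changes the type according to

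$$(V,E)\ \longrightarrow\ \big(V+\sqrt{E/t},\ 2E(t)\big).$$

At all times $H$ has type $(0,\ell)$. Apply the rule successively with $t=2^jT,\ 2^{j-1}T,\dots,T$, where $\ell\le2^j<2\ell$. This shows that at every time after $4\ell T$ the profile has type $(V,C\ln T)$, with

$$V\le T^{-1/2}+C\sum_{i\ge0}\Big(\frac{i+\ln T}{2^iT}\Big)^{1/2}+C\delta^{1/4}\ln\ell\le C\Big(\frac{\ln T}T\Big)^{1/2}.$$

For such a profile $0\le S_tH-H\le V^2t+C\ln T$. Use (19) again, together with $|H_t|\le C$ for time differences below one. It follows that at each $x$, $H$ varies by at most $C\ln T$ during the last $T$ time units.

The third step rules out narrow peaks of $w$. We work on this last time interval, with the weight $\rho$ of width $r=T^{1/2}$ centered at an arbitrary $x_0$. Divide the box into cells of length between $T^{1/10}$ and $2T^{1/10}$. By the second step, the cell averages $w_1$ of $w$ satisfy $|w_1|\le\vartheta=CT^{-1/10}\ln T$. Since $|w|\le1$, we have $|w|^3\le2\vartheta w^2+4(w-w_1)^2$. Poincaré's inequality on each cell then gives

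$$\int\rho|w|^3\le2\vartheta Y_0+CT^{1/5}Y_1 .$$

Insert this, and (11) with $\epsilon=1/4$, into the energy balance

$$\dot Y_0=-2\int\rho\,ww_{xxxx}-\frac43\int\rho'w^3-2\int(\rho w)_xf .$$

With $\gamma=T^{-11/20}$ and $T$ large, the result is

$$\dot Y_0\le-Y_2+\frac Cr\Big(\vartheta+\frac{T^{2/5}}r\Big)Y_0+C\delta r\le-Y_2+\gamma Y_0+C\delta r .\tag{24}$$

The quantity $P=\int\rho H$ varies by at most $Cr\ln T$ on our time interval. The argument for (23) gives $\rho|w_{xx}|^3\le CY_2$ at the walls. Since also $Y_2\le Cr$, one integration by parts shows that $|\int\rho w_{xxx}|\le CY_2^{1/3}$. Therefore

$$\dot P\ge Y_0-CY_2^{1/3}-C\delta r .\tag{25}$$

Set $\Psi=Y_0+2\gamma(\max P-P)$. Equations (24) and (25) and Young's inequality give

$$\dot\Psi\le-\gamma\Psi+C(\gamma^2r\ln T+\gamma^{3/2}+\delta r).$$

Initially $\Psi\le Cr$. At the final time, then,

$$Y_0\le C\big(re^{-\gamma T}+\gamma r\ln T+\gamma^{1/2}+\delta r/\gamma\big)\le CT^{-1/20}\ln T .$$

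If $|w(x_0)|>1/2$, the bound on $w_x$ would force $Y_0\ge c$. This is impossible for large $T$, which proves the claim and with it (7).

In conclusion, the average pattern of the randomly forced KS equation is a boundary effect, for both rigid and stress-free walls. The instability keeps the field fluctuating near a wall, and the wall converts these fluctuations into a mean pattern through (16). Far from the walls, weak random accelerations displace the cells and erase their oscillations from the mean. Together these facts give the exponent $-1/2$ observed in Ref. [3], now for arbitrarily large systems and every initial condition. We have not removed the logarithms, and we have not treated two dimensions or the wavenumber plateaus. White noise acting on the height corresponds to $\alpha=1$, where the cost (14) no longer decreases with distance. That case remains open, as does the law for typical trajectories without noise.

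---

[1] B. J. Gluckman, P. Marcq, J. Bridger and J. P. Gollub, Phys. Rev. Lett. **71**, 2034 (1993); L. Ning, Y. Hu, R. E. Ecke and G. Ahlers, *ibid.* **71**, 2216 (1993); S. Rudroff and I. Rehberg, Phys. Rev. E **55**, 2742 (1997).

[2] S. Zaleski and P. Lallemand, J. Physique Lett. **46**, L793 (1985); D. A. Egolf and H. S. Greenside, arXiv:chao-dyn/9311002.

[3] V. M. Eguíluz, P. Alstrøm, E. Hernández-García and O. Piro, Phys. Rev. E **59**, 2822 (1999).

[4] L. Giacomelli and F. Otto, Commun. Pure Appl. Math. **58**, 297 (2005); F. Otto, J. Funct. Anal. **257**, 2188 (2009); M. Goldman, M. Josien and F. Otto, arXiv:1503.06059.

[5] B. Ingimarson, I. Kukavica and Q. Xu, arXiv:2611.04134.

[6] Z. Li, Q. Ke, Z. Qiu and X.-Y. Zhang, arXiv:2612.32945.

[7] B. Ferrario, arXiv:0705.3321; P. Gao and H. D. Nguyen, arXiv:2508.01794.

[8] N. D. Mermin and H. Wagner, Phys. Rev. Lett. **17**, 1133 (1966).

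[9] R. J. Adler and J. E. Taylor, *Random Fields and Geometry* (Springer, 2007), Chaps. 1 and 2.

[10] G. Da Prato and J. Zabczyk, *Stochastic Equations in Infinite Dimensions* (Cambridge University Press, 1992).

[11] M. Hairer, arXiv:math/0109115; N. E. Glatt-Holtz, J. C. Mattingly and G. Richards, arXiv:1512.04126.

[12] L. Canet, B. Delamotte and N. Wschebor, Phys. Rev. E **91**, 053004 (2015).

[13] U. Frisch, Z. S. She and O. Thual, J. Fluid Mech. **168**, 221 (1986).

[14] K. Khanin, D. Khmelev and A. Sobolevskii, Moscow Math. J. **5**, 157 (2005).

[15] C. De Lellis, F. Otto and M. Westdickenberg, Quart. Appl. Math. **62**, 687 (2004).

[16] V. A. Solonnikov, Proc. Steklov Inst. Math. **83** (1965).
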